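\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\oh{\mathcal{O}}
\def\fh{\mathfrak{h}}
\def\hh{\hat h}
\def\ov{\overline}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Height bounds under a Chabauty condition over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 11G50, 14G05, 14G40}
\keywords{Rational points, effective Mordell problem, Poincar\'e bundle, Vojta's inequality}

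\begin{abstract}
Chabauty type methods bound the number of rational points on a curve, but not their size. This article gives an explicit bound for the height of every rational point, over any number field, when the Mordell--Weil group satisfies a Chabauty type rank condition and is spanned by points of the curve that are high compared with the curve itself. For plane curves the method also bounds all points of small degree. The main ingredient is a form of Vojta's inequality whose threshold does not grow with the genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over a number field $K$, with Jacobian $J$ and canonical class $\omega$. We identify a point $x\in C(\ov K)$ with the vector $x-\omega/(2g-2)$ of $J(\ov K)\otimes\R$. This space carries the N\'eron--Tate pairing, and we write $\hh(x)=|x|^2=\langle x,x\rangle$. The size of $C$ will be measured by
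\begin{equation}\label{eq:hC}
\fh(C):=\frac{\ov\omega^2}{4g-4}+\gamma(C).
\end{equation}
Here $\ov\omega^2$ is Zhang's admissible self-intersection number, so the first term is the normalized N\'eron--Tate height of $C$ in $J$. The term $-\gamma(C)$ is the sum of the minima of the local Green functions (Definition \ref{def:gamma}). Both terms are invariant under extension of $K$.

The geometric quadratic Chabauty method, developed in \cite{EL} over $\Q$ and in \cite{CLXY} over number fields, is aimed at determining $C(K)$. Like the other $p$-adic methods, it returns an upper bound for $\#C(K)$, with no guarantee that the bound is attained. A bound for the height has no such defect, because it reduces the problem to a finite search. We prove the following.

\begin{theorem}\label{thm:main}
Let $P_1,\dots,P_r\in C(K)$, with $r\ge1$, be a basis of $J(K)\otimes\Q$. Let $\lambda\in(0,1]$ be the least eigenvalue of the matrix $\big(\langle P_i,P_j\rangle/|P_i||P_j|\big)_{i,j}$. Suppose that $C$ satisfies the ``effective Chabauty condition''
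\begin{equation}\label{eq:cond}
r<\lambda g
\qquad\text{and}\qquad
\min_i\hh(P_i)\ge\frac{3072\,r^2}{\lambda^2\sigma^3}\,\fh(C),
\qquad\text{where }\sigma:=1-\frac{r}{\lambda g}.
\end{equation}
Then every $Q\in C(K)$ satisfies
\[
\hh(Q)\le 256\,\sigma^{-2}g^4\max_i\hh(P_i).
\]
\end{theorem}

For instance, suppose that $J(K)$ has rank one and that $C$ has one rational point $P$ with $\hh(P)\ge25000\,\fh(C)$. Then all rational points have height at most $1024\,g^4\,\hh(P)$, whatever $g$ and $K$ are.

\begin{remark}
The precise version, Theorem \ref{thm:precise}, applies to all algebraic points that lie in or near the span of the $P_i$, and makes no assumption on $J(K)$. It is thus an effective case of the Mordell--Lang conjecture. For plane curves it bounds the points over all extensions of $K$ of small degree at once, with no hypothesis on the ranks over those extensions (Corollary \ref{cor:degree}).
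\end{remark}

\begin{remark}\label{rem:limits}
Theorem \ref{thm:main} falls short of an effective Mordell theorem for all curves with $r<g$, because it needs generators that lie on the curve and are high. In Section \ref{s:examples} we construct, for every $r$, pencils of plane curves with $r$ marked points for which \eqref{eq:cond} holds in a positive proportion of the fibres. For these fibres the Mordell--Lang statement is unconditional. We do not prove that their Mordell--Weil rank equals $r$. As in Chabauty's method, the rank is an input.
\end{remark}

\subsection{Effective methods}

\subsubsection{The $p$-adic methods}
The method of Chabauty and Coleman \cite{Cha,Col} applies when $r<g$. Its quadratic variants relax this condition by means of the N\'eron--Severi group; see \cite[\S1]{CLXY} for a survey. In each case one places $C(K)$ in a finite set of $p$-adic points. The irrational points of this set are removed in practice by a sieve, which is not known to terminate in general.

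\subsubsection{Height bounds}
The method of Demjanenko and Manin \cite{Dem,Man} bounds heights when $J$ has an isogeny factor whose multiplicity is large compared with its rank. Explicit versions for curves in powers of elliptic curves are given in \cite{CVV}. The method says nothing when $J$ has positive rank and $\mathrm{End}(J_{\ov K})=\Z$. Alp\"oge \cite{Alp} uses modularity to treat curves that map to Hilbert modular varieties, over totally real fields of odd degree. For arbitrary curves there is an algorithm that terminates under standard conjectures \cite{AL}, and an effective form of the $abc$ conjecture would give height bounds \cite{Elk}. A proof of $abc$ has recently been announced by OpenAI (see the account in \cite{Fen}). Nothing below depends on it.

\subsubsection{Vojta's inequality}
Vojta \cite{Voj91} showed that two points $x,y$ of $C$ cannot make a small angle if $\hh(x)$ exceeds a certain threshold and $|y|/|x|$ is large. One known point above the threshold therefore bounds all points in a cone around it. The use of such an anchor to obtain effective results goes back to Thue, and was developed by Bombieri \cite{Bom} for the approximation of algebraic numbers.

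The difficulty is that the threshold is very high. Explicit thresholds are due to R\'emond \cite{Rem} and to Yu, Yuan and Zhou \cite{YYZ}. The latter is $\ov\omega^2$ times a large constant and a positive power of $g$. Rational points of that size do occur on large twists of a fixed curve, a case studied in \cite{Sil93,Sto}. Our threshold is an absolute multiple of $\fh(C)$, whose main term has order $\ov\omega^2/g$. The marked points of Section \ref{s:examples} have height less than $\ov\omega^2/\sqrt{2g}$, and lie on curves that are semistable outside a fixed set of primes.

\subsection{Overview of the method}

We follow Vojta's strategy on the surface $C\times C$. As in Faltings' work \cite{Fal}, the auxiliary line bundle is derived from the pullback of the theta bundle under $(x,y)\mapsto kx-y$. As in \cite{Yua25,YYZ}, a small section comes from Yuan's arithmetic Siu inequality.

Two further points remove the dependence on $g$. First, the derivatives are distributed very unevenly between the two factors. We allow a fixed fraction of the degree at the anchor $x$, and only a fraction of order $1/g$ at the unknown point $y$. Second, with so many derivatives at $x$, Cauchy's inequality on a polydisc loses too much. We replace it by an estimate from potential theory on the whole curve (Proposition \ref{prop:cauchy}), whose only loss is $\gamma(C)$.

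\subsection{Outline}

Section \ref{s:poincare} recalls the metrized Poincar\'e bundle and computes some intersection numbers. Section \ref{s:section} constructs the auxiliary section. Section \ref{s:main} states the key inequality and deduces the main theorem. Section \ref{s:coeff} is the technical core: it finds and estimates a nonzero Taylor coefficient. The proofs are completed in Section \ref{s:bound}. Examples and questions are in Section \ref{s:discussion}.

\subsection{Notation}

\begin{itemize}
\item For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends the usual one on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. Heights and arithmetic intersection numbers are normalized with these weights, so $K$ may be enlarged freely in computations.
\item Line bundles are written additively and may have rational coefficients. A bar indicates an adelic metric. A real number added to a metrized bundle stands for the trivial bundle with constant archimedean metrics and that height.
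\item Subscripts $1$ and $2$ denote pullback from the two factors of $C\times C$, and $\Delta$ is the diagonal.
\item A line bundle on $C\times C$ has \emph{bidegree} $(d_1,d_2)$ if it has degree $d_1$ on $C\times\{y\}$ and degree $d_2$ on $\{x\}\times C$.
\item $\eta:=\ov\omega^2/(4g-4)$ and $\gamma:=\gamma(C)$, so that $\fh(C)=\eta+\gamma$.
\end{itemize}

\section{The Poincar\'e bundle on $C\times C$}\label{s:poincare}

The facts recalled in Sections \ref{ss:adm} and \ref{ss:heights} are due to Arakelov and Faltings at the archimedean places and to Zhang \cite{Zha} in general. See \cite{dJ} and \cite[\S2 and Appendix A]{Yua21} for the formulation with adelic line bundles.

\subsection{Admissible metrics}\label{ss:adm}

For each place $v$, the analytic curve $C_v$ carries a canonical probability measure $\mu_v$ and a symmetric Green function $G_v$. (For finite $v$, this is the Berkovich curve.) They satisfy
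\[
dd^cG_v(x,\cdot)=\mu_v-\delta_x,\qquad\int G_v(x,\cdot)\,d\mu_v=0 .
\]
The rule $\|1\|_v=e^{-G_v}$ defines a metric on $\oh(\Delta)$, and we write $\ov\Delta$ for the result. We put $\ov\omega:=-\ov\Delta|_\Delta$. If $t$ is a local parameter at $x$, this means that
\begin{equation}\label{eq:adj}
G_v(x,z)=-\log|t(z)|_v+\log\|dt\|_v(x)+o(1)\qquad(z\to x).
\end{equation}

A metrized line bundle of degree $d$ on $C_v$ is \emph{admissible} if its curvature is $d\mu_v$. The bundles $\ov\omega$ and $\ov\oh(x):=\ov\Delta|_{\{x\}\times C}$ are admissible. If $s$ is a nonzero section of an admissible bundle, with zeros $z_1,\dots,z_d$, then
\begin{equation}\label{eq:jensen}
\log\|s(x)\|_v=\int\log\|s\|_v\,d\mu_v-\sum_lG_v(x,z_l).
\end{equation}

At a finite place, $G_v$ is the sum of a nonnegative intersection number and the Green function of the reduction graph. So $G_v$ is bounded below, and it is nonnegative at places of good reduction.

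\begin{definition}\label{def:gamma}
We put $\gamma_v:=-\inf G_v\ge0$ and $\gamma(C):=\sum_vn_v\gamma_v$.
\end{definition}

\subsection{Heights}\label{ss:heights}

Put
\[
\ov\xi:=\frac{\ov\omega}{2g-2},\qquad
\ov L:=\ov\xi-\frac{\ov\xi^2}{2g},\qquad
\ov P:=\ov\xi_1+\ov\xi_2-\ov\Delta-\ov\xi^2 .
\]
Under the Abel--Jacobi map, $g\ov L$ is the pullback of the symmetric theta bundle and $\ov P$ is the pullback of the Poincar\'e bundle, both with their canonical metrics. In particular
\[
h_{\ov L}(x)=\frac{|x|^2}{2g},\qquad h_{\ov P}(x,y)=\langle x,y\rangle .
\]
For a rational number $k=a/b$, put
\[
\ov W_k:=gk^2\,\ov L_1+g\,\ov L_2-k\ov P .
\]
Then $b^2\ov W_k$ is the pullback of the canonically metrized theta bundle under $(x,y)\mapsto ax-by$. Hence $\ov L$ and $\ov W_k$ are nef adelic line bundles.

Since $\eta=(g-1)\ov\xi^2$, we have $\ov L^2=\eta/g\ge0$ and
\begin{equation}\label{eq:homega}
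0\le h_{\ov\omega}(x)=\frac{g-1}{g}|x|^2+\frac\eta g\le\max(|x|^2,\eta).
\end{equation}

\subsection{Intersection numbers}

\begin{lemma}\label{lem:inter}
If $|k|\ge g$ and $0\le b\le g-1$, then $\ov W_k^3-3b\,\ov W_k^2\,\ov L_2\ge-9g\eta k^4$.
\end{lemma}

\begin{proof}
The bundle $P$ has bidegree $(0,0)$ and $P^2=-2g$. By adjunction,
\[
\ov\xi_i\ov\xi_j\ov\Delta=\ov\xi^2,\qquad\ov\xi_i\ov\Delta^2=-(2g-2)\ov\xi^2 .
\]
Expanding $\ov P$ gives $\ov\xi_1\ov\xi_2\ov P=0$ and $\ov\xi_i\ov P^2=(1-2g)\ov\xi^2$. It follows that
\[
\ov L_i^3=\ov L_i\ov L_j\ov P=0,\qquad
\ov L_1^2\ov L_2=\ov L_1\ov L_2^2=\eta/g,\qquad
\ov L_i\ov P^2=-2\eta .
\]
Therefore
\[
\ov W_k^3=3g(g-2)\eta\,(k^4+k^2)-k^3\ov P^3,\qquad
\ov W_k^2\,\ov L_2=\eta\,\big(gk^4+2(g-1)k^2\big).
\]
Since $\ov W_{1}$ and $\ov W_{-1}$ are nef, the first formula gives $|\ov P^3|\le6g(g-2)\eta$. The quantity in the lemma is thus at least
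\[
-3\eta\,\big(gk^4+2g(g-2)|k|^3+2(g-1)^2k^2\big).
\]
For $|k|\ge g$ the bracket is at most $(3g-2)k^4$.
\end{proof}

\section{Construction of the auxiliary section}\label{s:section}

Let $k$ and $\delta$ be rational numbers with $|k|\ge g$ and $0<\delta\le1$. Put
\[
\ov V:=\ov W_k-(g-1-\delta)\ov L_2=gk^2\,\ov L_1+(1+\delta)\ov L_2-k\ov P .
\]
This bundle has bidegree $(gk^2,1+\delta)$, and
\begin{equation}\label{eq:V}
V^2=2gk^2\delta,\qquad
h_{\ov V}(x,y)=\frac{k^2}2|x|^2-k\langle x,y\rangle+\frac{1+\delta}{2g}|y|^2 .
\end{equation}
From now on $N$ tends to infinity through sufficiently divisible integers.

\begin{proposition}\label{prop:section}
There is a nonzero section $s$ of $NV$ such that
\[
\sum_vn_v\log\|s\|_{v,\sup}\le\frac{3\eta k^2}{2\delta}\,N+o(N).
\]
\end{proposition}

\begin{proof}
Yuan's theorem \cite[Theorem 2.2]{Yua08} states that, for nef adelic line bundles $\ov A$ and $\ov B$ on a projective surface over $K$, the arithmetic Euler characteristic for the supremum norms satisfies
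\[
\chi_{\sup}\big(N(\ov A-\ov B)\big)\ge\frac{N^3}{6}\big(\ov A^3-3\ov A^2\ov B\big)+o(N^3).
\]
(It is stated there for ample hermitian bundles. The nef adelic case follows by adding a small ample bundle to both and approximating the metrics uniformly.)

We take $\ov A=\ov W_k$ and $\ov B=(g-1-\delta)\ov L_2$. Lemma \ref{lem:inter} gives
\[
\chi_{\sup}(N\ov V)\ge-\tfrac32g\eta k^4N^3+o(N^3).
\]
Since $V$ has positive bidegree, $h^2(NV)=0$ for large $N$. So $h^0(NV)\ge gk^2\delta N^2+O(N)$ by Riemann--Roch. Minkowski's theorem now provides a nonzero section with
\[
\sum_vn_v\log\|s\|_{v,\sup}\le-\chi_{\sup}(N\ov V)/h^0(NV)+O(1),
\]
and the proposition follows.
\end{proof}

\section{The main theorem}\label{s:main}

\subsection{The key technical result}

The following inequality is proved in Section \ref{s:bound}.

\begin{theorem}\label{thm:key}
Let $g^{-1/2}<\theta\le1$ and put $\sigma:=1-1/(g\theta^2)$. Let $x,y\in C(\ov K)$ satisfy
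\[
|x|^2\ge\frac{3072}{\sigma^3\theta^4}\,\fh(C)
\qquad\text{and}\qquad
|y|\ge\frac{16g^2}{\sigma}\,|x| .
\]
Then $|\langle x,y\rangle|<\theta\,|x|\,|y|$.
\end{theorem}

Note that $x\ne0$ here, because $\gamma_v>0$ at the archimedean places.

\subsection{Chabauty conditions}

We can now prove the precise form of the main theorem.

\begin{theorem}\label{thm:precise}
Let $P_1,\dots,P_r\in C(\ov K)$ be linearly independent, let $E$ be their span in $J(\ov K)\otimes\R$, and define $\lambda$ as in Theorem \ref{thm:main}. Let $m\ge1$, put $\sigma:=1-mr/(\lambda g)$, and suppose that
\begin{equation}\label{eq:condm}
mr<\lambda g
\qquad\text{and}\qquad
\min_i\hh(P_i)\ge\frac{3072\,m^2r^2}{\lambda^2\sigma^3}\,\fh(C).
\end{equation}
Let $y\in C(\ov K)$ be a point whose orthogonal projection $y_E$ to $E$ satisfies $|y_E|^2\ge|y|^2/m$. Then
\[
\hh(y)\le256\,\sigma^{-2}g^4\max_i\hh(P_i).
\]
\end{theorem}

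\begin{proof}
Put $e_i=P_i/|P_i|$. The operator $w\mapsto\sum_i\langle w,e_i\rangle e_i$ on $E$ has the same eigenvalues as the Gram matrix of the $e_i$. Hence
\[
\sum_i\langle y,e_i\rangle^2\ge\lambda|y_E|^2\ge\lambda|y|^2/m .
\]
So $|\langle y,P_i\rangle|\ge\theta|y||P_i|$ for some $i$, where $\theta^2=\lambda/(mr)$. By \eqref{eq:condm}, we have $\theta>g^{-1/2}$, and $x=P_i$ satisfies the first hypothesis of Theorem \ref{thm:key}. The second hypothesis must therefore fail.
\end{proof}

Theorem \ref{thm:main} is the case $m=1$, since all rational points then lie in $E$.

\begin{remark}
If the $P_i$ are orthogonal, the first inequality in \eqref{eq:cond} is exactly Chabauty's condition $r<g$. Here it arises from the bound $\theta>g^{-1/2}$ in Vojta's inequality, rather than from the dimension of a $p$-adic closure.
\end{remark}

\section{The leading coefficient}\label{s:coeff}

Fix $(x,y)\in(C\times C)(\ov K)$ and local parameters $t$ at $x$ and $u$ at $y$. Let $s$ be a nonzero section of a line bundle $M$ of bidegree $(d_1,d_2)$. In a local trivialization we write
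\[
s=f(t,u)=\sum c_{ij}t^iu^j .
\]
The \emph{Newton polygon} of $s$ is the convex hull of the sets $(i,j)+\R_{\ge0}^2$ with $c_{ij}\ne0$. If $(i,j)$ is a vertex, then $c_{i'j'}=0$ for all other pairs with $i'\le i$ and $j'\le j$. So $c_{ij}$ defines a nonzero element
\[
c\in M|_{(x,y)}\otimes\omega_x^{\otimes i}\otimes\omega_y^{\otimes j},
\]
which does not depend on the choices. We first find a vertex with $i$ and $j$ small, and then bound $c$.

\subsection{Dyson's lemma}

The next statement is a one-point form of Vojta's version of Dyson's lemma \cite{Voj89}. We include a proof because we need weights that are not proportional to the bidegree.

\begin{proposition}\label{prop:dyson}
Let $p,q$ be rational numbers with $0<p\le d_1$ and $0<q\le d_2$. If
\[
\tfrac34\,pq>M^2+(2g-1)d_2^2,
\]
then the Newton polygon of $s$ has a vertex $(i,j)$ with $i/p+j/q<1$.
\end{proposition}

\begin{proof}
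Give $t$ and $u$ the weights $1/p$ and $1/q$, and let $w$ denote the weighted order at $(x,y)$ of a function or an effective divisor. Local intersection numbers satisfy
\begin{equation}\label{eq:local}
I(f_1,f_2)\ge pq\,w(f_1)\,w(f_2).
\end{equation}
Indeed, substituting suitable powers for $t$ and $u$ reduces this to the usual inequality for multiplicities.

Put $F=\{x\}\times C$ and $F'=C\times\{y\}$. We claim that every irreducible curve $Z\ne F,F'$ satisfies
\begin{equation}\label{eq:Z}
pq\,w(Z)^2\le Z^2+(2g-1)\,Z\cdot F .
\end{equation}
This is clear if $Z$ is a fibre of either projection, since then $w(Z)=0$. Otherwise, differentiating a local equation of $Z$ in the first variable gives a nonzero section of $(Z+\omega_1)|_Z$. The derivative has weighted order at least $w(Z)-1/p$, so \eqref{eq:local} gives
\[
pq\,w(Z)\big(w(Z)-1/p\big)\le Z^2+(2g-2)\,Z\cdot F .
\]
Also $q\,w(Z)\le Z\cdot F$ by \eqref{eq:local}. Adding these two inequalities proves \eqref{eq:Z}.

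Write $\divi s=D+eF+e'F'$, where $D=\sum e_ZZ$ contains neither $F$ nor $F'$. We apply \eqref{eq:Z} to each component of $D$, and \eqref{eq:local} to each pair of distinct components. This gives
\[
pq\,w(D)^2\le D^2+(2g-1)\sum e_Z^2\,Z\cdot F\le D^2+(2g-1)d_2^2 .
\]
Since $e\le d_1$ and $e'\le d_2$, we also have
\[
M^2-D^2=2ed_2+2e'd_1-2ee'\ge ed_2+e'd_1\ge pq\,(e/p+e'/q).
\]
Suppose that $w(s)=w(D)+e/p+e'/q\ge1$. Then
\[
M^2+(2g-1)d_2^2\ge pq\,\big(w(D)^2+1-w(D)\big)\ge\tfrac34\,pq,
\]
contrary to the hypothesis. So $w(s)<1$, and the minimum defining $w(s)$ is attained at a vertex.
\end{proof}

\subsection{A Cauchy inequality on the whole curve}

Fix a place $v$ of a field of definition of the data, and drop it from the notation for $G_v$, $\mu_v$ and the norms. We use potential theory on analytic curves; see \cite{Thu} for the non-archimedean case.

\begin{proposition}\label{prop:cauchy}
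Let $\ov M$ be the sum of a multiple of $\ov\Delta$ and pullbacks of admissible bundles from the two factors. Then the coefficient $c$ at any vertex $(i,j)$ of the Newton polygon of $s$ satisfies
\[
\log\|c\|\le\log\|s\|_{\sup}+(d_1+d_2)\gamma_v .
\]
\end{proposition}

\begin{proof}
The restriction of $\ov M$ to any fibre of either projection is admissible. Put $S=\log\|s\|_{\sup}$. We use only the following property of $S$:
\begin{equation}\label{eq:mean}
\int\log\|s(\cdot,w)\|\,d\mu\le S\qquad\text{for all points }w\text{ of }C.
\end{equation}
If $s$ vanishes on $\{x\}\times C$, divide it by the canonical section of $\ov\oh(x)_1$. This lowers $d_1$ and $i$ by one and preserves \eqref{eq:mean}. By \eqref{eq:adj} it also preserves $\|c\|$. So we may assume that $s(x,\cdot)\ne0$.

For all but finitely many $w$, the section $s(\cdot,w)$ has $d_1$ zeros $z_1(w),\dots,z_{d_1}(w)$, all different from $x$. Define
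\[
\Psi(w):=\log\|s(x,w)\|+\max_{\#I=i}\ \sum_{l\in I}G\big(x,z_l(w)\big),
\]
where $I$ runs over subsets of $\{1,\dots,d_1\}$. We establish three properties of $\Psi$.

\smallskip
\emph{Step 1: $\Psi\le S+d_1\gamma_v$.} By \eqref{eq:jensen} and \eqref{eq:mean}, the expression indexed by $I$ is at most
\[
S-\sum_{l\notin I}G(x,z_l(w))\le S+d_1\gamma_v .
\]

\smallskip
\emph{Step 2: $dd^c\Psi\ge-d_2\mu$.} Choose a finite Galois cover $\pi:C'\to C$ on which the zeros become morphisms $z_l:C'\to C$. Then $\Psi\circ\pi=\max_I\Psi_I$, where
\[
\Psi_I=\pi^*\log\|s(x,\cdot)\|+\sum_{l\in I}z_l^*\,G(x,\cdot).
\]
This formula extends $\Psi$ to the whole analytic curve, and Step 1 extends by continuity. We have
\[
dd^c\Psi_I=\delta_{R_I}-d_2\,\pi^*\mu+\sum_{l\in I}z_l^*\mu,
\qquad
R_I:=\pi^*\divi s(x,\cdot)-\sum_{l\in I}z_l^*(x),
\]
where constant maps $z_l$ contribute zero.

On $C\times C'$, the divisor of $s$ contains the sum of the graphs of the $z_l$. Restricting to $\{x\}\times C'$ shows that $R_I$ is effective. Hence $dd^c\Psi_I\ge-d_2\pi^*\mu$. This inequality passes to the maximum over $I$, and then descends to $C$.

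\smallskip
\emph{Step 3: $\Psi(w)+j\,G(y,w)\to\log\|c\|$ as $w\to y$.} The zeros $z_l(w)$ that tend to $x$ are given by the Puiseux roots $t=t_l(u)$ of $f(t,u)$. Because $(i,j)$ is a vertex of the Newton polygon, $i$ of these roots have strictly higher order in $u$ than all the others, and their product is
\[
\pm\frac{f(0,u)}{c_{ij}u^j}\,(1+o(1)).
\]
For $w$ near $y$, these $i$ roots realize the maximum in the definition of $\Psi$. Applying \eqref{eq:adj} to them and to $G(y,w)$ gives the stated limit.

\smallskip
By Step 2, $\nu:=dd^c\Psi+d_2\mu$ is a positive measure of mass $d_2$, and
\[
\Psi(w)=\int\Psi\,d\mu-\int G(w,z)\,d\nu(z).
\]
By Step 3, $\nu(\{y\})=j$. Removing this atom and using Step 1, we find
\[
\Psi(w)+j\,G(y,w)\le S+d_1\gamma_v+(d_2-j)\gamma_v .
\]
Now let $w\to y$.
\end{proof}

\section{Bounding the height of rational points}\label{s:bound}

\subsection{Proof of Theorem \ref{thm:key}}

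Put $X=|x|^2$ and $Y=|y|^2$, and suppose that $|\langle x,y\rangle|\ge\theta\sqrt{XY}$. We enlarge $K$ so that $x$ and $y$ are rational. Put
\[
\varepsilon=\frac{\sigma\theta^2}8,\qquad\tau=\frac\sigma8,\qquad\delta=\frac{\varepsilon\tau}{4g}.
\]
We may assume that $\varepsilon$ and $\tau$ are rational. Indeed, otherwise we use slightly larger rational numbers and pass to the limit in \eqref{eq:master} below.

Let $k$ be any rational number with the same sign as $\langle x,y\rangle$ such that
\[
\kappa:=g\theta|k|\sqrt{X/Y}\ge1 .
\]
The hypothesis on $|y|$ gives $|k|\ge16g/(\sigma\theta)$. In particular $|k|\ge g$ and $\varepsilon\tau k^2\ge4g^2\ge8g$.

Let $s$ be the section of $M=NV$ given by Proposition \ref{prop:section}, and put
\[
p=\varepsilon gk^2N,\qquad q=\tau N/g .
\]
Then $pq=\varepsilon\tau k^2N^2$, and $M^2=\frac12pq$ by \eqref{eq:V}. Since $\delta<1/(200g)$, we have
\[
(2g-1)d_2^2=(2g-1)(1+\delta)^2N^2<2gN^2\le\tfrac14pq .
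\]
So Proposition \ref{prop:dyson} yields a vertex $(i,j)$ with $i<p$ and $j<q$.

Let $c$ be the corresponding coefficient. The product formula and Proposition \ref{prop:cauchy} give
\begin{align*}
Nh_{\ov V}(x,y)+i\,h_{\ov\omega}(x)+j\,h_{\ov\omega}(y)
&=-\sum_vn_v\log\|c\|_v\\
&\ge-\sum_vn_v\log\|s\|_{v,\sup}-2gk^2N\gamma .
\end{align*}
Both $X$ and $Y$ exceed $\eta$. So \eqref{eq:homega} gives $0\le h_{\ov\omega}(x)\le X$ and $0\le h_{\ov\omega}(y)\le Y$. We insert \eqref{eq:V} and the bound of Proposition \ref{prop:section}, divide by $N$, and let $N\to\infty$. The result is
\begin{equation}\label{eq:master}
\theta|k|\sqrt{XY}\le
gk^2\Big(\frac X{2g}+\varepsilon X+\frac{6\eta}{\varepsilon\tau}+2\gamma\Big)
+\frac Y{2g}\,(1+\delta+2\tau).
\end{equation}

By the definition of $\sigma$, we have $1/(2g)=\theta^2(1-\sigma)/2$. By the hypothesis on $|x|$,
\[
\frac{6\eta}{\varepsilon\tau}+2\gamma\le\frac{384\,\fh(C)}{\sigma^2\theta^2}\le\frac{\sigma\theta^2}8X .
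\]
The first bracket in \eqref{eq:master} is therefore at most $\frac12\theta^2(1-\frac\sigma2)X$. The second is at most $1+\frac\sigma2$. Dividing \eqref{eq:master} by $Y/(2g)$, we obtain
\[
2\kappa\le\Big(1-\frac\sigma2\Big)\kappa^2+1+\frac\sigma2 .
\]
This holds for a dense set of $\kappa\ge1$, hence for $\kappa=1+\sigma/2$. There it reads $2\le2-\sigma^2/4$, which is a contradiction. \qed

\subsection{Points of small degree}

Suppose that $C\subset\PP^2$ is a smooth curve of degree $n$. The bundle $\oh(1,1)-\Delta$ on $C\times C$ is generated by the three $2\times2$ minors of the coordinates. In $\Pic(C\times C)\otimes\Q$ it equals $P+(n-1)(L_1+L_2)$. So there is a constant $c_0\ge0$ such that
\begin{equation}\label{eq:plane}
\langle y,y'\rangle\ge-\frac{n-1}{2g}\big(|y|^2+|y'|^2\big)-c_0
\qquad\text{for all }y,y'\in C(\ov K).
\end{equation}
One can compute $c_0$ by comparing the canonical metric with the metric defined by the minors.

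\begin{corollary}\label{cor:degree}
Let $C$ be a smooth plane curve of degree $n\ge8d$ over $K$. Suppose that $P_1,\dots,P_r\in C(K)$ form a basis of $J(K)\otimes\Q$ and satisfy \eqref{eq:condm} with $m=2d$. Then every point $y$ of $C$ with $[K(y):K]\le d$ satisfies
\[
\hh(y)\le\max\Big(4dc_0,\ 256\,\sigma^{-2}g^4\max_i\hh(P_i)\Big).
\]
\end{corollary}

\begin{proof}
Suppose that $y$ has degree $e\le d$ and that $|y|^2\ge4dc_0$. Let $z\in J(K)\otimes\Q$ be the sum of its conjugates. The pairing is Galois invariant, so $y_E=z/e$. Since $(n-1)/g=2/(n-2)$, inequality \eqref{eq:plane} gives
\[
|z|^2\ge e|y|^2-e(e-1)\Big(\frac{2|y|^2}{n-2}+c_0\Big)\ge\frac e2\,|y|^2 .
\]
Thus $|y_E|^2\ge|y|^2/(2d)$, and Theorem \ref{thm:precise} applies.
\end{proof}

\section{Discussion and questions}\label{s:discussion}

\subsection{Curves that satisfy the height condition}\label{s:examples}

We show that the threshold is low enough to be met in non-isotrivial families over $\Q$.

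\begin{proposition}\label{prop:examples}
Let $r,d\ge1$ and $n\ge10^5d^2r^2$. There is a non-isotrivial pencil $C_t$ of plane curves of degree $n$ over $\Q$, semistable outside a fixed finite set of primes, with rational sections $P_1,\dots,P_r$, such that the following holds for a positive proportion of $t\in\Q$ ordered by height.
\begin{enumerate}
\item The points $P_i(t)$ are independent and satisfy \eqref{eq:condm} for $1\le m\le2d$.
\item $\hh(P_i(t))<\ov\omega^2(C_t)/n$ for all $i$.
\item The geometric endomorphism ring of the Jacobian of $C_t$ is $\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The pencil.} Choose $r$ distinct lines over $\Q$, and a curve of degree $n-1$ over $\Q$ that meets their union transversally in $r(n-1)$ points. The ideal sheaf of these points is generated by forms of degree $n-1$. So the curves of degree $n$ through them form a very ample system on the blow-up of $\PP^2$ at these points.

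Take a Lefschetz pencil over $\Q$ in this system, whose base points avoid the lines and the exceptional curves. We obtain a fibration $\mathcal C\to\PP^1$, where $\mathcal C$ is the blow-up of $\PP^2$ at $n^2$ points. Each fibre is smooth or has a single node. No fibre contains an exceptional curve, since the rest of the fibre would meet that curve twice. So the fibres are plane curves with at most one node, and are therefore irreducible.

Counting Euler characteristics gives $3(n-1)^2$ singular fibres. The relative canonical class has square
\[
9-n^2+4(2g-2)=3(n-1)(n-3).
\]
The lines become sections $P_i$, with $P_i^2=2-n$ and $P_i\cdot P_j=1$ for $i\ne j$.

\smallskip
\emph{The points.} Since all fibres are irreducible, the height pairing over $\Q(t)$ is
\[
\langle P_i,P_j\rangle=-P_i\cdot P_j+c_n,\qquad
c_n=\frac{2(n-2)}{2g-2}-\frac{3(n-1)(n-3)}{(2g-2)^2}\in(0,1).
\]
The diagonal entries of this matrix lie strictly between $n-2$ and $n-1$, and its eigenvalues exceed $n-1-r$. By Silverman's specialization theorem \cite{Sil83}, $\langle P_i(t),P_j(t)\rangle/h(t)$ tends to $\langle P_i,P_j\rangle$ as $h(t)\to\infty$. For large $h(t)$ we therefore have
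\begin{equation}\label{eq:expts}
(n-2)\,h(t)\le\hh(P_i(t))\le(n-1)\,h(t),\qquad\lambda\ge0.99,\qquad\sigma\ge0.99 .
\end{equation}

\smallskip
\emph{The curves.} The fibration spreads out, with the same types of fibres, away from a finite set $\Sigma$ of places containing $\infty$. For $v\in\Sigma$, restrict $t$ to a compact neighbourhood in $\Q_v$ of a point with smooth fibre. This keeps a positive proportion of all $t$. It also makes the contributions of $\Sigma$ below bounded, by continuity at $\infty$ and by local constancy of the stable reduction at the primes.

At a prime $v\notin\Sigma$, the reduction graph of $C_t$ is a point, or a loop of some length $\ell_v$ attached to a vertex of genus $g-1$. Here lengths are multiplied by $\log v$, and $\ell_v=0$ in the first case. The number $\ell_v$ is the local height of $t$ relative to the divisor of singular fibres. So
\[
\sum_v\ell_v=3(n-1)^2h(t)+O(1).
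\]

Let $R$ denote effective resistance on the graph. Its Green function is
\[
\frac12\int\big(R(a,z)+R(b,z)-R(a,b)\big)\,d\mu_v(z)-\frac12\iint R\,d\mu_v\,d\mu_v .
\]
The first integrand is nonnegative. The measure $\mu_v$ has mass $1-1/g$ at the vertex, and $R\le\ell_v/4$. Hence $\gamma_v\le\ell_v/(4g)$.

The Arakelov self-intersection number of the dualizing sheaf of $C_t$ is a height of $t$ for a line bundle of degree $3(n-1)(n-3)$. To obtain $\ov\omega^2$, one subtracts Zhang's local invariants \cite{Zha}, which equal $\frac{g-1}{3g}\ell_v$ for these graphs. For large $h(t)$ we conclude that
\[
n^2h(t)\le\ov\omega^2(C_t)\le3(n-1)(n-3)\,h(t),\qquad\gamma(C_t)\le2h(t).
\]
Since $4g-4=2n(n-3)$, this gives $\fh(C_t)\le4h(t)$.

Part (2) now follows from \eqref{eq:expts}. So does part (1), because
\[
3072\cdot(2dr)^2\cdot4\cdot(0.99)^{-5}<n-2 .
\]

Finally, $\mathcal C$ is a rational surface, so the monodromy of the pencil is Zariski dense in $\mathrm{Sp}_{2g}$ by the theorem of Kazhdan and Margulis \cite[Th\'eor\`eme 5.10]{Del}. The generic Jacobian therefore has geometric endomorphism ring $\Z$. By \cite{Mas}, the same holds for all $t$ outside a set of density zero.
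\end{proof}

By (1), Theorem \ref{thm:precise} bounds the height of every point of $C_t(\ov\Q)$ in the division hull of the group generated by the $P_i(t)$. For the fibres of rank $r$, Corollary \ref{cor:degree} bounds all points of degree at most $d$. By (3) the method of Demjanenko and Manin does not apply to these curves, and by (2) the marked points lie below the threshold of \cite{YYZ}.

\subsection{The remaining hypotheses}

The ranks of the curves above are not controlled by our argument.

\begin{question}
Can the pencil in Proposition \ref{prop:examples} be chosen so that infinitely many of the fibres satisfying (1) have Mordell--Weil rank exactly $r$?
\end{question}

The more serious restriction is that the generators must be points of $C$. The anchor enters the proof only through the first factor of $C\times C$. That factor could be replaced by another curve mapping to $J$, provided its height is small compared with that of its marked point.

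\begin{question}
Suppose that $J(K)$ has rank one. Can a generator that does not come from a high point of $C$ be used to bound the heights of the points of $C(K)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, \emph{Modularity and effective Mordell I}, arXiv:2109.07917.

\bibitem{AL} L. Alp\"oge and B. Lawrence, \emph{Conditional algorithmic Mordell}, arXiv:2408.11653.

\bibitem{Bom} E. Bombieri, \emph{On the Thue--Siegel--Dyson theorem}, Acta Math. \textbf{148} (1982), 255--296.

\bibitem{Cha} C. Chabauty, \emph{Sur les points rationnels des courbes alg\'ebriques de genre sup\'erieur \`a l'unit\'e}, C. R. Acad. Sci. Paris \textbf{212} (1941), 882--885.

\bibitem{CVV} S. Checcoli, F. Veneziano and E. Viada, \emph{The explicit Mordell conjecture for families of curves}, Forum Math. Sigma \textbf{7} (2019), e31.

\bibitem{Col} R. Coleman, \emph{Effective Chabauty}, Duke Math. J. \textbf{52} (1985), 765--770.

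\bibitem{CLXY} P. \v{C}oupek, D. Lilienfeldt, L. X. Xiao and Z. Yao, \emph{Geometric quadratic Chabauty over number fields}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{dJ} R. de Jong, \emph{N\'eron--Tate heights of cycles on Jacobians}, J. Algebraic Geom. \textbf{27} (2018), 339--381.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{Dem} V. A. Demjanenko, \emph{Rational points of a class of algebraic curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30} (1966), 1373--1396.

\bibitem{EL} B. Edixhoven and G. Lido, \emph{Geometric quadratic Chabauty}, J. Inst. Math. Jussieu \textbf{22} (2023), 279--333.

\bibitem{Elk} N. Elkies, \emph{ABC implies Mordell}, Int. Math. Res. Not. (1991), no.~7, 99--109.

\bibitem{Fal} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991), 549--576.

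\bibitem{Fen} P. Feng, \emph{Arithmetic tensor geometry and the cost of sharing information}, arXiv:2612.21913.

\bibitem{Man} Yu. I. Manin, \emph{The $p$-torsion of elliptic curves is uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 459--465.

\bibitem{Mas} D. Masser, \emph{Specializations of endomorphism rings of abelian varieties}, Bull. Soc. Math. France \textbf{124} (1996), 457--476.

\bibitem{Rem} G. R\'emond, \emph{In\'egalit\'e de Vojta en dimension sup\'erieure}, Ann. Scuola Norm. Sup. Pisa \textbf{29} (2000), 101--151.

\bibitem{Sil83} J. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{Sil93} J. Silverman, \emph{A uniform bound for rational points on twists of a given curve}, J. London Math. Soc. \textbf{47} (1993), 385--394.

\bibitem{Sto} M. Stoll, \emph{Independence of rational points on twists of a given curve}, Compos. Math. \textbf{142} (2006), 1201--1214.

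\bibitem{Thu} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Universit\'e de Rennes 1, 2005.

\bibitem{Voj89} P. Vojta, \emph{Dyson's lemma for products of two curves of arbitrary genus}, Invent. Math. \textbf{98} (1989), 107--113.

\bibitem{Voj91} P. Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. \textbf{133} (1991), 509--548.

\bibitem{YYZ} J. Yu, X. Yuan and S. Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}, preprint, 2026.

\bibitem{Yua08} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\bibitem{Yua21} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result}, arXiv:2108.05625.

\bibitem{Yua25} X. Yuan, \emph{On Vojta's proof of the Mordell conjecture}, preprint, 2025.

\bibitem{Zha} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993), 171--193.

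\end{thebibliography}

\end{document}
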